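\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{problem}{Open problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Product-expansion from One Random Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kalachev and Panteleev that two random linear codes with rates bounded away from one are product-expanding with high probability. The proof shows more: only one of the codes has to be random, and the other can be any code of linear minimum distance. It uses no estimate involving two random codes and does not distinguish matrices of low and high rank. Its main step is the following elementary observation. If we add $s$ dimensions to a code of linear distance, then the low-weight words of the larger code are determined by $O(s)$ coordinates.
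\end{abstract}

\section{Introduction}

The tensor product $\cC_1\otimes\cC_2$ of linear codes $\cC_1,\cC_2\subseteq\F_q^n$ is the space of $n\times n$ matrices with columns in $\cC_1$ and rows in $\cC_2$. Following Ben-Sasson and Sudan~\cite{BS}, it is called \emph{$\rho$-robustly testable} if every matrix $x$ satisfies
\[
\rho\cdot\dist(x,\cC_1\otimes\cC_2)\le\tfrac12\bigl(\dist(x,\cC_1\otimes\F_q^n)+\dist(x,\F_q^n\otimes\cC_2)\bigr),
\]
where $\dist$ is the Hamming distance. Thus a matrix whose columns and rows are close to codewords must itself be close to a codeword. Linear distance of the two codes does not guarantee this~\cite{Valiant,GM}, but it does if one of them is a suitable LDPC code~\cite{DSW}.

The good quantum LDPC codes of~\cite{PK,LZ,DHLV} need a form of robustness for $\cC_1\otimes\cC_2$ and for $\cC_1^\perp\otimes\cC_2^\perp$ at once. Since the dual of an LDPC code has small distance, these constructions use random codes. After the weaker bounds of~\cite{PK,LZ}, Kalachev and Panteleev~\cite{KP} proved that a random pair of codes is robust with a constant $\rho$. They stated the result in terms of \emph{product-expansion} (Theorem~\ref{th:two} below). Dinur, Hsieh, Lin, and Vidick~\cite{DHLV} obtained it independently over $\F_2$.

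Both proofs have to exclude sparse matrices $z\ne0$ with $h_1zh_2^{\mathsf T}=0$, where $h_1,h_2$ are parity-check matrices. Both estimate the probability of this bilinear equation, over two random codes, in terms of the rank of $z$. In~\cite{DHLV} the union bound is organized rank by rank. In~\cite{KP} the estimate covers high ranks, while low ranks need a second probabilistic argument about sparse subspaces, an intersection formula for tensor products, and an extension lemma. The later proofs~\cite{KP25,CRS} handle any fixed number of codes, but only over fields that grow with $n$. They rely on good locally testable codes and on the trace method, respectively.

In this paper we fix $\cC_1$ and use nothing about it except its distance. The only fact we then need about $\cC_2$ is that a random code of codimension $r$ contains $s$ given independent vectors with probability at most $q^{-rs}$. One short lemma on shortening (Lemma~\ref{lm:short}) replaces the bilinear estimate and the low-rank analysis. The outcome is Theorem~\ref{th:one}, which is stronger than Theorem~\ref{th:two} and, to our knowledge, new.

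Several ingredients are not ours. Discarding the heavy rows and columns and finishing with a zero rectangle is the reduction used in~\cite{KP,DHLV}. It goes back to the rectangle method~\cite{DSW,Meir}, and matrices with light rows and columns also appear in the work of Bravyi and Hastings~\cite{BH}. Fixing one code before choosing the other is in the spirit of the weaker bounds in~\cite{PK,LZ}. Lemma~\ref{lm:short} combines two familiar ideas: random coordinates hit every word in a short list of heavy words (see~\cite{KRSW,CCLM}), and a gap in the possible weights forces the words to cluster (see, e.g.,~\cite{ABN}). Our contribution is this combination and the count of sparse matrices that it yields (Lemma~\ref{lm:count}).

\section{Product-expansion}

We fix a finite field $\F_q$, and all codes are linear. We write $|v|$ for the Hamming weight and $d(\cC)$ for the minimum distance, with $d(\{0\})=\infty$. For $A\subseteq[n]$, the space $\F_q^A$ consists of the vectors indexed by $A$, and $\cC|_A\subseteq\F_q^A$ is the code obtained by restricting the words of $\cC$ to $A$. The submatrix of $x$ with rows in $A$ and columns in $B$ is denoted by $x(A,B)$. The numbers of non-zero columns and of non-zero rows of $x$ are denoted by $|x|_1$ and $|x|_2$.

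For codes $\cC_1\subseteq\F_q^A$ and $\cC_2\subseteq\F_q^B$, a \emph{decomposition} of $x\in\F_q^{A\times B}$ is an equality $x=a_1+a_2$ in which the columns of $a_1$ lie in $\cC_1$ and the rows of $a_2$ lie in $\cC_2$. The matrices that have a decomposition form the code $\cC_1\boxplus\cC_2$.

\begin{definition}[product-expansion~\cite{KP}]
A pair of codes $\cC_1,\cC_2\subseteq\F_q^n$ is \emph{$\rho$-product-expanding} if each $x\in\cC_1\boxplus\cC_2$ has a decomposition $x=a_1+a_2$ with
\begin{equation}\label{eq:exp}
\rho n\,\bigl(|a_1|_1+|a_2|_2\bigr)\le|x|.
\end{equation}
\end{definition}

Let $\Gr(n,k)$ be the set of $k$-dimensional subspaces of $\F_q^n$. Our goal is the following result.

\begin{restatable}[Kalachev and Panteleev]{theorem}{ThTwo}\label{th:two}
Let $\eps_1,\eps_2\in(0,1)$. There is $\rho>0$ such that, whenever $k_i\le(1-\eps_i)n$ for $i=1,2$, a uniformly random pair $(\cC_1,\cC_2)\in\Gr(n,k_1)\times\Gr(n,k_2)$ is $\rho$-product-expanding with probability tending to $1$ as $n\to\infty$.
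\end{restatable}

We derive it from a statement about one random code.

\begin{restatable}{theorem}{ThOne}\label{th:one}
Let $\delta,\eps\in(0,1)$. There is $\rho>0$ such that the following holds for all $n$ and all $k\le(1-\eps)n$. If $\cC_1\subseteq\F_q^n$ is any code with $d(\cC_1)\ge\delta n$, and $\cC_2\in\Gr(n,k)$ is uniformly random, then $(\cC_1,\cC_2)$ is $\rho$-product-expanding with probability at least $1-3q^{-\eps n/2}$.
\end{restatable}

\begin{restatable}[two-sided robustness]{corollary}{CrTwo}\label{cr:two}
Let $\delta,\eps\in(0,1)$. There is $\rho'>0$ such that if $\cC_1$ and $\cC_1^\perp$ have distance at least $\delta n$, and $\cC_2\in\Gr(n,k)$ is uniformly random with $\eps n\le k\le(1-\eps)n$, then $\cC_1\otimes\cC_2$ and $\cC_1^\perp\otimes\cC_2^\perp$ are both $\rho'$-robustly testable with probability at least $1-6q^{-\eps n/2}$.
\end{restatable}

These statements are proved in full in this section. The appendices only refine the constant $\rho$.

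\subsection{Proof Outline}

Call a matrix \emph{$\alpha$-sparse} if each of its rows and columns has weight at most $\alpha n$. After we delete the few heavy rows and columns of a low-weight word of $\cC_1\boxplus\cC_2$, an $\alpha$-sparse matrix $z$ remains. If $z=0$, the word can be decomposed along the deleted lines, which gives~\eqref{eq:exp}. So we have to exclude $z\ne0$.

Let us ignore the deleted coordinates for a moment. Let $h$ be a parity-check matrix of $\cC_1$, and put $s:=\rk hz$. We compare two quantities.
\begin{enumerate}
\item If $z\in\cC_1\boxplus\cC_2$, then the rows of $hz$ lie in $\cC_2$. This has probability at most $q^{-\eps ns}$.
\item The columns of $z$ lie in a code spanned by $\cC_1$ and $s$ of these columns, and the low-weight words of that code are determined by $O(s)$ coordinates. Hence $z$ is determined by $s$ columns and $O(s)$ rows. All of them are sparse, so for small $\alpha$ there are far fewer than $q^{\eps ns}$ choices for $z$.
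\end{enumerate}
A union bound then finishes the proof.

\subsection{Properties of Random Codes}

We use only the standard estimates behind the Gilbert--Varshamov bound. For $\alpha\in(0,1/2]$, let $N$ be the number of vectors in $\F_q^n$ of weight at most $\alpha n$. Then $N\le q^{H_q(\alpha)n}$, where the entropy
\[
H_q(\alpha):=\alpha\log_q(q-1)-\alpha\log_q\alpha-(1-\alpha)\log_q(1-\alpha)
\]
tends to $0$ as $\alpha\to0$.

Let $\cC\in\Gr(n,k)$ be uniformly random, where $k\le(1-\eps)n$. For linearly independent vectors $v_1,\dots,v_s\in\F_q^n$ we have
\begin{equation}\label{eq:contain}
\PP(v_1,\dots,v_s\in\cC)=\prod_{i=0}^{s-1}\frac{q^k-q^i}{q^n-q^i}\le q^{-\eps ns},
\end{equation}
since by symmetry we may fix $\cC$ and choose the independent vectors at random. The case $s=1$ gives
\begin{equation}\label{eq:gv}
\PP\bigl(d(\cC)\le\alpha n\bigr)\le Nq^{-\eps n}\le q^{(H_q(\alpha)-\eps)n}.
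\end{equation}

\subsection{Proof of the Main Result}

Throughout, $\gamma\in(0,1/5]$ and $K:=\lceil\gamma^{-1}\ln q\rceil+1$, and $A,B$ are non-empty subsets of $[n]$. Recall that every code $V$ has an \emph{information set}, that is, a set of $\dim V$ coordinates on which no non-zero word of $V$ vanishes.

\begin{lemma}[on shortening]\label{lm:short}
Let $\cC\subseteq\cD\subseteq\F_q^A$ be codes with $d(\cC)>4\gamma n$ and $\dim\cD/\cC=s$. Then there is a set $T\subseteq A$ with $|T|\le Ks$ such that no non-zero word of $\cD$ of weight at most $\gamma n$ vanishes on $T$.
\end{lemma}
\begin{proof}
A coset of $\cC$ contains at most one word of weight at most $2\gamma n$, so $\cD$ has at most $q^s$ such words, including zero. Sample $(K-1)s$ coordinates from $A$ uniformly and independently. A word of weight greater than $\gamma n$ vanishes on all of them with probability at most $(1-\gamma)^{(K-1)s}\le q^{-s}$. Fewer than $q^s$ words of $\cD$ have weight in $(\gamma n,2\gamma n]$, so for some sample $T_0$ none of them vanishes on $T_0$. Put
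\[
V:=\{v\in\cD \;:\; v|_{T_0}=0,\ |v|\le\gamma n\}.
\]
A linear combination of two words of $V$ vanishes on $T_0$ and has weight at most $2\gamma n$. By the choice of $T_0$, its weight is at most $\gamma n$. Hence $V$ is a linear subspace, and $\dim V\le s$ because $|V|\le q^s$. Let $T$ be the union of $T_0$ and an information set of $V$.
\end{proof}

\begin{lemma}[on sparse matrices]\label{lm:count}
Let $\cC=\ker h\subseteq\F_q^A$ be a code with $d(\cC)>4\gamma n$, and let $\alpha\le\gamma/2$. Then at most $N^{(K+1)s}$ matrices $z\in\F_q^{A\times B}$ are $\alpha$-sparse and have $\rk hz=s$.
\end{lemma}
\begin{proof}
Let $\cD$ be the span of $\cC$ and the columns of $z$. Since $\dim\cD/\cC=\rk hz=s$, this code is spanned by $\cC$ and $s$ of the columns. So there are at most $N^s$ possibilities for $\cD$. Fix one of them, together with a set $T$ from Lemma~\ref{lm:short}. Suppose that two $\alpha$-sparse matrices with columns in $\cD$ agree on the rows indexed by $T$. Each column of their difference lies in $\cD$, has weight at most $2\alpha n\le\gamma n$, and vanishes on $T$, so it is zero. Thus $z$ is determined by $\cD$ and its rows indexed by $T$, and these rows can be chosen in at most $N^{Ks}$ ways.
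\end{proof}

The last lemma is~\cite[Lemma~7]{KP}. We give a direct proof by erasure decoding.

\begin{lemma}[on zero rectangles]\label{lm:rect}
Let $\cC_1,\cC_2\subseteq\F_q^n$ be codes with $d(\cC_1)>n-|A|$ and $d(\cC_2)>n-|B|$. Then each $x\in\cC_1\boxplus\cC_2$ with $x(A,B)=0$ has a decomposition with $|a_1|_1\le n-|B|$ and $|a_2|_2\le n-|A|$.
\end{lemma}
\begin{proof}
Restriction to $A$ is injective on $\cC_1$. Hence there is a linear projection $p$ of $\F_q^n$ onto $\cC_1$ such that $pv$ depends only on $v|_A$. Put $a_1:=px$ and $a_2:=x-px$. The columns of $a_1$ lie in $\cC_1$, and those indexed by $B$ are zero. If $x=b_1+b_2$ is any decomposition, then $a_2=b_2-pb_2$, so the rows of $a_2$ lie in $\cC_2$. Finally, $a_2(A,B)=0$. So the rows of $a_2$ indexed by $A$ have weight less than $d(\cC_2)$ and are zero.
\end{proof}

\ThOne*
\begin{proof}
Put $\gamma:=\delta/5$, choose $\alpha\in(0,\gamma/2]$ with $(K+4)H_q(\alpha)\le\eps/2$, and let $\rho:=\alpha^2/2$. Then
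\[
N^{K+4}q^{-\eps n}\le\theta:=q^{-\eps n/2}.
\]
We may assume that $\theta\le1/2$, since otherwise there is nothing to prove. Call $A\subseteq[n]$ \emph{large} if $n-|A|\le\alpha n$. There are at most $N$ large sets. We first show that the following property is likely to hold.
\begin{itemize}
\item[$(*)$] For all large $A$ and $B$, the only $\alpha$-sparse matrix in $\cC_1|_A\boxplus\cC_2|_B$ is zero.
\end{itemize}

Fix large sets $A,B$ and a parity-check matrix $h$ of $\cC_1|_A$. This code has distance at least $(\delta-\alpha)n>4\gamma n$. Fix also a non-zero $\alpha$-sparse matrix $z\in\F_q^{A\times B}$. Its non-zero columns are too light to be codewords, so $s:=\rk hz\ge1$. Select $s$ linearly independent rows of $hz$. None of these choices involves $\cC_2$.

If $z$ has a decomposition $z=a_1+a_2$ in $\cC_1|_A\boxplus\cC_2|_B$, then $hz=ha_2$ has its rows in $\cC_2|_B$. Hence the selected rows extend to $s$ linearly independent words of $\cC_2$. Each row has $q^{n-|B|}\le N$ extensions to $\F_q^n$, so by~\eqref{eq:contain} this happens with probability at most $N^sq^{-\eps ns}$. Summing over $A$, $B$, and $z$ with the help of Lemma~\ref{lm:count}, we get
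\begin{equation}\label{eq:union}
\PP\bigl((*)\text{ fails}\bigr)\le\sum_{s\ge1}N^2\cdot N^{(K+1)s}\cdot N^sq^{-\eps ns}\le\sum_{s\ge1}\theta^s\le2\theta.
\end{equation}
By~\eqref{eq:gv}, the probability that $d(\cC_2)\le\alpha n$ is at most $\theta$.

Now assume that $(*)$ holds and $d(\cC_2)>\alpha n$, and let $x\in\cC_1\boxplus\cC_2$. If $|x|\ge\alpha^2n^2$, then every decomposition satisfies~\eqref{eq:exp}, because $|a_1|_1+|a_2|_2\le2n$. Otherwise let $A$ and $B$ index the rows and the columns of $x$ of weight at most $\alpha n$. Both $n-|A|$ and $n-|B|$ are at most $|x|/(\alpha n)<\alpha n$, so $A$ and $B$ are large. The matrix $x(A,B)$ is $\alpha$-sparse and lies in $\cC_1|_A\boxplus\cC_2|_B$, so it is zero by $(*)$. Lemma~\ref{lm:rect} gives a decomposition with
\[
|a_1|_1+|a_2|_2\le\frac{2|x|}{\alpha n}\le\frac{|x|}{\rho n}.\qedhere
\]
\end{proof}

\ThTwo*
\begin{proof}
Choose $\delta\in(0,1/2]$ with $H_q(\delta)\le\eps_1/2$. By~\eqref{eq:gv}, we have $d(\cC_1)\ge\delta n$ with probability at least $1-q^{-\eps_1n/2}$. Condition on such a code $\cC_1$ and apply Theorem~\ref{th:one} with $\eps=\eps_2$.
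\end{proof}

\CrTwo*
\begin{proof}
The code $\cC_2^\perp$ is uniform in $\Gr(n,n-k)$, so Theorem~\ref{th:one} applies to both pairs. It remains to recall why $\rho$-product-expansion implies robust testability~\cite{DELLM,KP}. Given $x$, let $c_1\in\cC_1\otimes\F_q^n$ and $c_2\in\F_q^n\otimes\cC_2$ be nearest to $x$, and put $e:=|x-c_1|+|x-c_2|$. By~\eqref{eq:exp} there is a decomposition $c_1-c_2=a_1+a_2$ with $|a_1|\le n|a_1|_1\le e/\rho$. The matrix $c_1-a_1=c_2+a_2$ lies in $\cC_1\otimes\cC_2$ and is within distance $(1+1/\rho)e$ of $x$. So we can take $\rho':=\rho/(2+2\rho)$.
\end{proof}

By~\eqref{eq:gv}, a random code $\cC_1$ with rate bounded away from $0$ and $1$ meets the hypothesis of Corollary~\ref{cr:two} with high probability. This recovers~\cite[Corollary~1]{KP}.

\section{Discussion and Open Problems}

We proved that every code of linear distance forms a product-expanding pair with almost every code of a given rate below one. We chose the parameters to keep the proof short, and the resulting $\rho$ is smaller than the value obtained in the proof in~\cite{KP}. It decreases as $q$ grows, and for fixed $q$ it is of order $(\eps_1\eps_2)^2$ rather than $\eps_1\eps_2$, up to logarithmic factors. Each of these losses can be addressed within the same proof. Appendix~\ref{app:field} makes $\rho$ independent of $q$, so that $\cC_1$ may also be a Reed--Solomon code. Appendix~\ref{app:const} recovers, for fixed $q$, the constant of~\cite{KP} up to a logarithmic factor.

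The argument does not directly extend to three codes. There the columns in Lemma~\ref{lm:count} become slices with $n^2$ entries, and the bound~\eqref{eq:contain} is too weak to pay for listing them. This leaves the following question, where product-expansion of several codes is defined as in~\cite{KP}.

\begin{problem}
Over a fixed field, does a collection of codes with linear distances and constant product-expansion keep constant product-expansion, with high probability, when one random code of a given rate below one is added to it?
\end{problem}

By induction, a positive answer would prove the conjecture of~\cite{KP} on collections of more than two random codes.

\appendix

\section{Independence of the Field Size}\label{app:field}

The dependence on $q$ comes from the factor $\ln q$ in $K$. It disappears if we allow a few low-weight words to survive the shortening.

\begin{lemma}\label{lm:short2}
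In the setting of Lemma~\ref{lm:short}, let $s,\ell\ge1$ be integers and $\beta:=\gamma/(6\ell^2)$. Then there is $I\subseteq A$ with $|I|\le s$ such that the set $F:=\{v\in\cD : v|_I=0,\ |v|\le\beta n\}$ has at most $2q^{2s/\ell}$ elements.
\end{lemma}
\begin{proof}
As before, $\cD$ has at most $q^s$ words of weight at most $2\gamma n$. Put $w:=\gamma n/\ell$, and let $f_j$ be the largest dimension of a subspace of $\cD$ all of whose words have weight at most $jw$. Since $f_0=0$ and $f_\ell\le s$, we have $f_{j+1}-f_j\le s/\ell$ for some $j<\ell$. Let $I$ be an information set of a subspace $W$ that attains $f_j$. If a subspace $V\subseteq\cD$ consists of words of weight at most $w$ that vanish on $I$, then $V\cap W=\{0\}$ and $\dim(V+W)\le f_{j+1}$. Hence $\dim V\le s/\ell$.

Pad all words with zeros to length $n$. Let $T$ consist of $m:=\lceil2\ell s\gamma^{-1}\ln q\rceil\le3\ell s\gamma^{-1}\ln q$ independent uniform samples from $[n]$. Except with probability at most $q^s(1-\gamma/\ell)^m\le q^{-s}$, no word of $\cD$ with weight in $(w,2w]$ vanishes on $T$. In that case the words of $\cD$ of weight at most $w$ that vanish on $I\cup T$ form a subspace, so at most $q^{s/\ell}$ words of $F$ vanish on $T$. Since $|F|\le q^s$, the expected number of words of $F$ that vanish on $T$ is at most $q^{s/\ell}+1$. On the other hand, each word of $F$ vanishes on $T$ with probability at least $(1-\beta)^m\ge e^{-2\beta m}\ge q^{-s/\ell}$. Therefore $|F|\le q^{s/\ell}(q^{s/\ell}+1)\le2q^{2s/\ell}$.
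\end{proof}

\begin{proposition}
In Theorems~\ref{th:two} and~\ref{th:one}, the constant $\rho$ can be chosen independently of $q$.
\end{proposition}
\begin{proof}
For Theorem~\ref{th:one}, put $\gamma:=\delta/5$ and $\ell:=\lceil12/\eps\rceil$, and let $\beta$ be as in Lemma~\ref{lm:short2}. Only finitely many fields have $q<2^\ell$, so we may assume that $q\ge2^\ell$. Choose $\alpha\in(0,\beta/2]$ with $\alpha+H_2(\alpha)\le\eps/20$. As $H_q(\alpha)\le\alpha+H_2(\alpha)$, this gives $N^5\le q^{\eps n/4}$.

In the proof of Lemma~\ref{lm:count}, specify $\cD$ and the rows of $z$ indexed by $I$. This can be done in at most $N^{2s}$ ways. Any two candidates for a given column now differ by a word of $F$, so each column has at most $2q^{2s/\ell}\le q^{3s/\ell}\le q^{\eps s/4}$ candidates. The $s$-th term of~\eqref{eq:union} becomes
\[
N^2\cdot N^{2s}q^{\eps ns/4}\cdot N^sq^{-\eps ns}\le\theta^s,
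\]
and the rest of the proof is unchanged. For Theorem~\ref{th:two}, choose $\delta$ with $\delta+H_2(\delta)\le\eps_1/2$.
\end{proof}

\section{A Better Expansion Factor}\label{app:const}

Here $q$ is fixed again. We use different thresholds for rows and columns, and the fact that randomly sampled rows are not much heavier than average.

\begin{proposition}\label{pr:const}
In the setting of Theorem~\ref{th:one}, put $\gamma:=\delta/5$. Let $\alpha\in(0,\gamma/2]$ and $\beta\in(0,1/2]$ satisfy
\[
2H_q(\alpha)+3H_q(\beta)+2KH_q(4\alpha\beta)\le\eps/2.
\]
Then $(\cC_1,\cC_2)$ is $(\alpha\beta/2)$-product-expanding with probability tending to $1$ as $n\to\infty$.
\end{proposition}
\begin{proof}
In $(*)$, consider instead the sets with $n-|A|\le\alpha n$ and $n-|B|\le\beta n$, and the matrices $z$ with column weights at most $\alpha n$, row weights at most $\beta n$, and $|z|\le\alpha\beta n^2$. For such a matrix $z\ne0$ and its code $\cD$, run the proof of Lemma~\ref{lm:short} with $m:=2Ks$ samples. The sample can serve as $T_0$ with probability greater than $1-q^{-s}\ge1/2$. By Markov's inequality, with probability at least $1/2$ the sampled rows of $z$ have total weight at most $2m|z|/|A|\le4\alpha\beta mn$. So some sample has both properties.

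As in Lemma~\ref{lm:count}, the matrix $z$ is then determined by $s$ columns, the $m$ sampled indices, the sampled rows, and at most $s$ further rows. The number of possibilities is at most
\[
q^{snH_q(\alpha)}\cdot n^m\cdot q^{mnH_q(4\alpha\beta)}\cdot q^{snH_q(\beta)}.
\]
There are at most $q^{n(H_q(\alpha)+H_q(\beta))}$ pairs $(A,B)$, and each row of $hz$ has at most $q^{nH_q(\beta)}$ extensions. Hence the sum in~\eqref{eq:union} is at most $\sum_{s\ge1}(n^{2K}\theta)^s$, which tends to $0$. By~\eqref{eq:gv} we may also assume that $d(\cC_2)>\beta n$.

For words $x\in\cC_1\boxplus\cC_2$ with $|x|\ge\alpha\beta n^2$, every decomposition satisfies~\eqref{eq:exp}. For the other words, let $A$ index the rows of weight at most $\beta n$, and let $B$ index the columns of weight at most $\alpha n$. Then $n-|A|\le|x|/(\beta n)<\alpha n$ and $n-|B|\le|x|/(\alpha n)<\beta n$. Thus $x(A,B)=0$, and Lemma~\ref{lm:rect} gives $|a_1|_1+|a_2|_2\le2|x|/(\alpha\beta n)$.
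\end{proof}

In Theorem~\ref{th:two} we may assume by symmetry that $\eps_1\le\eps_2$. With $L:=\ln(2/\eps_1)$ we can take $\delta=\Theta(\eps_1/L)$, so that $K=O(L/\eps_1)$. Since $H_q(t)=O(t\ln(1/t))$ for $t\le1/2$, Proposition~\ref{pr:const} applies with $\alpha=c\eps_1/L$ and $\beta=c\eps_2/L$ for a small constant $c=c(q)>0$. This gives $\rho=\Omega(\eps_1\eps_2/L^2)$. When $\eps_1=\eps_2$ this is the order obtained in~\cite{KP}, and in general it is smaller by at most a factor $O(L)$.

\end{document}
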